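\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\tG}{\tilde G}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Anisotropic Lifshitz Point at $O(\epsilon_L^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it We obtain the exponents $\eta_{L2}$, $\eta_{L4}$, $\nu_{L2}$ and $\gamma_L$ of the $m$-axial Lifshitz point, together with its crossover and correction-to-scaling exponents, at third order in $\epsilon_L=4+\frac m2-d$. No approximation is made in the loop integrals. For every $N$ and $0<m<8$ the new order is expressed through eight convergent integrals. For $m=2$ we evaluate seven of them in closed form, which gives $\eta_{L2}$, $\eta_{L4}$ and the anisotropy exponent explicitly, and we show that the eighth lies between $1.34$ and $1.64$.}
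\end{abstract}

A line of continuous transitions ends its uniformly ordered stretch at a Lifshitz point, beyond which the ordered phase is modulated \cite{HLS}. The point is called $m$-axial when the modulation wave vector can lie anywhere in an $m$-dimensional subspace. Such behavior has been studied in magnets, liquid crystals and polymer mixtures \cite{reviews}.

The standard lattice example is an Ising ferromagnet with competing second-neighbor couplings along $m$ axes. Its continuum version is a $\phi^4$ theory whose propagator is quartic in $m$ momentum components and quadratic in the others. With an $N$-component order parameter the universality classes are labelled by $(N,d,m)$, and the expansion parameter is $\epsilon_L=4+\frac m2-d$, written $\ep$ below.

Higher orders are difficult because this propagator is not a pure power. De Albuquerque and Leite \cite{AL} gave $\nu_{L2}$ and $\gamma_L$ to $O(\ep^2)$ and $\eta_{L2}$ to $O(\ep^3)$ by tying different loop momenta together, a step that changes the integrals \cite{comment}. Second-order results free of this approximation were found for $m=2,6$ in Refs.~\cite{SG,MC}. Diehl and Shpot \cite{DS,SD} obtained them for all $m$, in terms of four integrals. The $1/N$ expansion \cite{SPD,SP} and functional renormalization \cite{EKM} give complementary information. To our knowledge, the complete $\ep^3$ term of an exponent has been known only in the isotropic cases $m=0$ and $m=d$.

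In this work we carry the anisotropic theory to three loops. The result for general $m$ is given in Eqs.~(\ref{rg})--(\ref{expo}), its constants are defined in Eqs.~(\ref{T}) and (\ref{Yi})--(\ref{S}), and their values at $m=2$ are in Eqs.~(\ref{table}) and (\ref{Tbound}). Infrared rearrangement \cite{Vlad} reduces every new graph except the tetrahedron to an average over one scaling variable. On the line $d-m=3$, where the propagator is Gaussian along the competing axes \cite{MC,DS}, these averages can be done analytically.

The bare Lagrangian is
\begin{equation}
\mathcal L=\frac{\sigma_0}2|\nabla_m^2\phi_0|^2+\frac12|\nabla_{d-m}\phi_0|^2+\frac{\rho_0}2|\nabla_m\phi_0|^2+\frac{t_0}2\phi_0^2+\frac{\lambda_0}{4!}|\phi_0|^4 .
\end{equation}
We use the minimal subtraction scheme of Ref.~\cite{SD}, in which $\phi_0=Z_\perp^{1/2}\phi$ and
\begin{gather}
\sigma_0=\sigma\frac{Z_\parallel}{Z_\perp},\qquad t_0=\kappa^2t\frac{Z_t}{Z_\perp},\qquad
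\frac{\rho_0}{\sqrt{\sigma_0}}=\frac{\kappa\rho Z_\rho}{\sqrt{Z_\perp Z_\parallel}},\nonumber\\
F\lambda_0\sigma_0^{-m/4}=6\kappa^\ep g\,Z_\lambda Z_\perp^{m/4-2}Z_\parallel^{-m/4}.
\end{gather}
The factor $F$ normalizes the pole of the one-loop bubble to $1/\ep$. As usual, multiplying $F$ by $1+O(\ep)$ leaves the $Z$'s unchanged. Put $\eta_i=-g\partial_g\,{\rm Res}_{\ep=0}Z_i$. Then $\beta=-g[\ep+\eta_\lambda-(2-\frac m4)\eta_\perp-\frac m4\eta_\parallel]$, and at the fixed point $g^*$ one has \cite{SD}
\begin{gather}
\eta_{L2}=\eta_\perp^*,\qquad \theta=\tfrac14(2+\eta_\parallel^*-\eta_\perp^*),\qquad \eta_{L4}=\eta_\parallel^*/\theta,\qquad \nu_{L2}^{-1}=2+\eta_t^*-\eta_\perp^*,\nonumber\\
\gamma_L=\nu_{L2}(2-\eta_{L2}),\qquad \varphi=\nu_{L2}\bigl[1+\eta_\rho^*-\tfrac12(\eta_\perp^*+\eta_\parallel^*)\bigr],\qquad \omega_{L2}=\beta'(g^*).\label{scal}
\end{gather}
Here $\theta$, $\varphi$ and $\omega_{L2}$ are the anisotropy, crossover and correction-to-scaling exponents.

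We write $x=(r,z)$ and $q=(p,k)$, where $r$ and $p$ have $D=d-m$ components, and we set $M=k^2$. The propagator is $\tG=1/(p^2+M^2)$, with Fourier transform $G(x)$. Giving $r$ and $z^2$ degree one, the volume element has degree $4-\ep$ and $G$ has degree $\ep-2$. Let $B$ and $\Sigma$ be the Fourier transforms of $G^2$ and $G^3$. The graphs with no new topology are the bubble $B$, the sunset $I_3=\Sigma$, and the two-loop vertex $I_4=\int_q\tG^2B$, where $\int_q=\int d^dq/(2\pi)^d$.

At three loops there is one self-energy graph, $I_5(q)=\int_l\tG(q+l)B(l)^2$, and there are six vertex graphs that are not products. The table lists their lines between the vertices $1,\dots,4$. It also gives the standard $O(N)$ weights \cite{KS} with which their counterterms enter the $g^3$ terms of $Z_\lambda$ and $Z_t$. We abbreviate $Q_1=3N^2+22N+56$ and $Q_2=N^2+20N+60$.
\begin{center}
\begin{tabular}{clcc}
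graph & lines & $Z_\lambda$ & $Z_t$\\ \hline
$a$ & $12,12,13,24,34,34$ & $4Q_2$ & $0$\\
$b$ & $12,13,24,24,34,34$ & $4Q_1$ & $2(N+2)(N+8)$\\
$c$ & $12,13,23,24,34,34$ & $16Q_2$ & $8(N+2)(N+8)$\\
$d$ & $12,13,23,23,24,34$ & $2Q_1$ & $6(N+2)^2$\\
$e$ & $12,13,24,34,34,34$ & $4(N+2)(N+8)$ & $4(N+2)^2$\\
$f$ & $12,13,14,23,24,34$ & $8(5N+22)$ & $0$
\end{tabular}
\end{center}
Let $\cK$ take the pole part, and let $\cC$ of a graph be its pole part after subtraction of subdivergences. Product graphs have no simple pole in $\cC$. Omitting them,
\begin{align}
Z_\lambda&=1+(N+8)g/\ep-4(5N+22)g^2\,\cC[I_4]+\dots,\nonumber\\
Z_t&=1+(N+2)g/\ep-6(N+2)g^2\,\cC[I_4]+\dots,\label{Z}\\
Z_i&=1+2(N+2)g^2\,\cC[\cD_iI_3]-2(N+2)(N+8)g^3\,\cC[\cD_iI_5],\qquad i=\perp,\parallel,\rho.\nonumber
\end{align}
The operators $\cD_\perp=\nabla_p^2/2D$, $\cD_\parallel=\nabla_k^4/8m(m+2)$ and $\cD_\rho=\partial_\rho\nabla_k^2/2m$ extract the coefficients of $p^2$, $k^4$ and $\rho k^2$. In the last case $\rho k^2$ is added to $\tG^{-1}$ in every line and set to zero after differentiating. All the graphs are now logarithmically divergent. We may therefore set the external momenta to zero and choose any convenient infrared cutoff \cite{Vlad}.

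We separate the overall scale by defining $\oint f=\int d^dx\,\delta(r-1)f$ in position space and $\oint f=\int_q\delta(M-1)f$ in momentum space. Put
\begin{equation}
A=\oint G^2,\quad \av f_x=\frac1A\oint G^2f,\qquad \tilde A=\oint\tG^2,\quad \av f_q=\frac1{\tilde A}\oint\tG^2f .
\end{equation}
By rotational symmetry these are single integrals. Their integrands fall off as $z^{-8}$ \cite{SD} and $p^{-4}$, up to logarithms in each order of $\ep$, so they converge for $0<m<8$. Both $A$ and $\tilde A$ equal $F$ at $\ep=0$, and we divide each loop by whichever is convenient.

With $H=G*G^2$ and $\Theta(x)=\int_q\tG^2(1-\cos q\cdot x)$, we introduce four functions on the surfaces $r=1$ and $M=1$:
\begin{equation}
\vartheta=\frac{\ep\Theta}{A},\qquad h=\frac{\ep H}{AG},\qquad b=\frac{\ep B}{\tilde A},\qquad s=-\frac{2\ep\,\Sigma\,\tG}{\tilde A^2}.
\end{equation}
The first three are $1+O(\ep)$, because their defining integrals diverge only through the bubble. The function $h$ will occur linearly, so zeros of $G$ are harmless. The tetrahedron $f$ has no subdivergence. Placing its fourth vertex at the origin, we have $\cC[f]=T/3\ep$ with the convergent integral
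\begin{equation}\label{T}
T=A^{-3}\int d^dx_1d^dx_2d^dx_3\,\delta(r_1-1)\prod_{i<j\le4}G(x_i-x_j)\Big|_{\ep=0}.
\end{equation}

Let us begin with the graphs in which one momentum flows through a chain of bubbles. We cut this momentum off at $M>1$. Subtracting subdivergences replaces each bubble by $(bM^{-\ep}-1)/\ep$, and the measure is $M^{-1-\ep}dM$. One bubble thus gives $(b/2-1)/\ep^2$, and two give $(b^2/3-b+1)/\ep^3$. Since $b-1=O(\ep)$,
\begin{equation}\label{inv}
\frac b2-1=-\frac1{2b}+O(\ep^2),\qquad \frac{b^2}3-b+1=\frac1{3b}+O(\ep^3).
\end{equation}
Hence $\cC[I_4]=-\cK\av{1/b}_q/2\ep^2$ and $\cC[a]=\cC[b]=\cK\av{1/b}_q/3\ep^3$.

The same argument applies to $I_3$ and $I_5$. We route the external momentum through the single line $\tG$, so that differentiation makes every proper subgraph containing that line convergent. This gives $\cC[\cD_iI_3]=-\cK\cY_i/2\ep^2$ and $\cC[\cD_iI_5]=\cK\cY_i/3\ep^3$, where
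\begin{gather}
\cY_{\perp,\parallel}=\oint\frac{\cD_{\perp,\parallel}\tG}{\ep B},\qquad
\cY_\rho=\oint\partial_\rho\frac{\nabla_k^2\tG}{2m\,\ep B},\nonumber\\
\cY_i=a_i\,\ep\,\bigl[1+c_i\ep+O(\ep^2)\bigr].\label{Yi}
\end{gather}
The term of order $\ep^0$ is the integral of a total derivative and vanishes. The integrals $\cY_\perp$ and $\cY_\parallel$ are those which give the $1/N$ correlation exponents in Ref.~\cite{SPD}, where they were expanded to leading order in $\ep$. We shall need the combinations
\[
\bar a=(1-\tfrac m8)a_\perp+\tfrac m8a_\parallel,\qquad \bar a'=(1-\tfrac m8)a_\perp c_\perp+\tfrac m8a_\parallel c_\parallel .
\]

Graph $e$ is $\int_q\tG^3\Sigma$, and its only subdivergence is $\cK\Sigma=-(a_\perp p^2+a_\parallel k^4)/2\ep$. With $s_0=(a_\perp p^2+a_\parallel k^4)\tG$, the same cutoff gives $\cC[e]=-\cK\av{s-3s_0}_q/6\ep^2$. A Beta integral gives $\av{s_0}_q=[Da_\perp+(4-D)a_\parallel]/4$.

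Graphs $c$ and $d$ are simpler in position space, with $x=x_2-x_3$. A vertex carrying two external legs produces the factor $\tG^2$. We multiply it by a smooth infrared cutoff whose scale is chosen so that its integral is $A/\ep$. Its Fourier transform is then $A/\ep-\Theta(x)$ plus a remainder which is regular in $\ep$ and vanishes at $x=0$. Neither this remainder nor the region $r>1$ produces poles. Graph $c$ contains one bubble and one subgraph $I_4$, while $d$ contains one bubble and two such subgraphs. Therefore
\begin{align}
\cC[c]&=\cK\Bigl\{\frac1{\ep^2}\int_0^1dr\,r^{\ep-1}\av{(hr^\ep-1)(1-\vartheta r^\ep)}_x-\frac1\ep\,\cC[I_4]\Bigr\},\nonumber\\
\cC[d]&=\cK\Bigl\{\frac1{\ep^2}\int_0^1dr\,r^{\ep-1}\av{(1-\vartheta r^\ep)^2}_x-\frac1{\ep^3}-\frac2\ep\,\cC[I_4]\Bigr\}.\label{cd}
\end{align}
Treating $I_4$ itself in position space gives $\cC[I_4]=-\cK\av\vartheta_x/2\ep^2=\cK\av{h/2-1}_x/\ep^2$. The first-order terms of $\av b_q$, $\av h_x$ and $\av{1/\vartheta}_x$ must therefore be one and the same number $J$. We define the remaining constants by the following expansions at fixed $m$:
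\begin{gather}
\av{1/\vartheta}_x=1+J\ep+X\ep^2+\dots,\qquad \av{1/b}_q=1-J\ep+Y\ep^2+\dots,\label{XY}\\
\av{3h+3\vartheta-2h\vartheta}_x=4+W\ep^2+\dots,\qquad \av{s-3s_0}_q=-2\bar a+S\ep+\dots.\label{S}
\end{gather}
Doing the $r$ integrals, and using Eq.~(\ref{inv}) with $\vartheta$ in place of $b$, we arrive at
\begin{align}
\cC[I_4]&=-\frac1{2\ep^2}+\frac J{2\ep}, & \cC[a]=\cC[b]&=\frac1{3\ep^3}-\frac J{3\ep^2}+\frac Y{3\ep},\nonumber\\
\cC[c]&=\frac1{6\ep^3}-\frac J{2\ep^2}+\frac W{6\ep}, & \cC[d]&=\frac1{3\ep^3}-\frac{2J}{3\ep^2}+\frac X{3\ep},\label{poles}\\
\cC[e]&=\frac{\bar a}{3\ep^2}-\frac S{6\ep}, & \cC[f]&=\frac T{3\ep}.\nonumber
\end{align}
Comparison with the two-loop $Z$'s of Ref.~\cite{SD} identifies $J$ and the $a_i$ with the four integrals of that paper:
\begin{equation}\label{ident}
J=J_u,\qquad a_\perp=\frac{j_\phi}{8-m},\qquad a_\parallel=-\frac{j_\sigma}{8m(m+2)},\qquad a_\rho=-\frac{3j_\rho}{2m}.
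\end{equation}
The eight new constants are $X,Y,W,S,T,c_\perp,c_\parallel,c_\rho$.

\medskip
We now evaluate these constants for $m=2$. We first expand along the line $D=3$, on which $\mu\equiv m/2=1-\ep$, and mark the coefficients so obtained by a hat. The passage to fixed $m$ comes afterwards. We use the abbreviations
\[
L=\ln\tfrac43,\qquad \ell=\ln\tfrac32,\qquad \Li_\pm=\Li_2(\pm\tfrac13),\qquad \zeta_2=\tfrac{\pi^2}6,\qquad \Lambda=\tfrac12\zeta_2+\Li_+ .
\]
For $D=3$ and $y=z^2/4$,
\begin{equation}
G(r,k)=\frac{e^{-Mr}}{4\pi r},\qquad G(r,z)=\frac{e^{-y/r}}{(4\pi r)^{1+\mu}},\qquad A=\frac1{4\pi(8\pi)^\mu},\qquad \tilde A=\frac{2^{-\ep}A}{\Gamma(\mu)} .
\end{equation}
Transforming $G^2$ and $G^3$ first in $z$ and then in $r$, we find
\begin{equation}\label{BS}
\ep B=A\,\Gamma(1+\ep)\frac{{\rm Im}\,(\frac M2+ip)^{\mu}}{\mu p},\qquad
\Sigma=-A^2(\tfrac43)^\mu\,\Gamma(2\ep-3)\frac{{\rm Im}\,(\frac M3+ip)^{3-2\ep}}p .
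\end{equation}

If $f$ has degree $-4$, the integral $\oint f/\ep B$ is scale invariant and may be taken at $M=2$:
\begin{equation}
\oint\frac f{\ep B}=\frac{2\cN}\pi\int_0^\infty dp\,p^2\,v(p)f(p,2),\qquad v=\frac p{{\rm Im}(1+ip)^\mu},\qquad \cN=4^\mu\mu\,\frac{\sin\pi\ep}{\pi\ep}.
\end{equation}
All the integrals of this type follow from the generating function
\[
E(c)=\frac{2c^2}\pi\int_0^\infty \frac{v(p)\,dp}{p^2+c^2},
\]
because $f=\partial_M^j\tG$ with $j\ge1$ turns $\frac2\pi\int p^2vf\,dp$ into $-E^{(j)}(2)$.

To compute $E$, let $\psi_j=(1+ip)\ln^j(1+ip)/ip$. Then
\[
v=1+\ep\,{\rm Re}\,\psi_1+\tfrac12\ep^2\bigl[{\rm Re}(\psi_1^2-\psi_2)+|\psi_1|^2\bigr]+O(\ep^3).
\]
The ratio $E/c$ is the Poisson mean of $v$, so in the analytic terms we simply set $ip=c$. For the last term we substitute $ip=c(1-\xi)/(1+\xi)$ with $|\xi|=1$. Parseval's formula shows that the mean of $|\ln(1+ip)|^2$ is $\ln^2(1+c)+2\Lambda(c)$, where $\Lambda(c)=\frac12\zeta_2+\Li_2\bigl(\frac{c-1}{c+1}\bigr)$. The slope of this mean at $c=0$ is $4\ln2$. By partial fractions, the mean of $|\psi_1|^2=(1+p^{-2})|\ln(1+ip)|^2$ is then $(1-c^{-2})[\ln^2(1+c)+2\Lambda(c)]+4c^{-1}\ln 2$. Altogether,
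\begin{equation}
E(c)=(1+c)^{1+\ep}-1+\ep^2\bigl[R(c)+2\ln2\bigr]+O(\ep^3),\qquad R(c)=(c-c^{-1})\Lambda(c).
\end{equation}
Using $\Lambda'(c)=2(c^2-1)^{-1}\ln\frac{1+c}2$, we get at $c=2$
\[
R'=\tfrac54\Lambda+\ell,\quad R''=-\tfrac14\Lambda+\tfrac13\ell+\tfrac13,\quad R'''=\tfrac38\Lambda-\tfrac{17}{18}\ell-\tfrac16,\quad R''''=-\tfrac34\Lambda+\tfrac{83}{27}\ell-\tfrac7{27}.
\]

We next express everything through $M$ derivatives. One has $\tG^2=-\partial_M\tG/2M$, $\nabla_p^2\tG=-\partial_M^2\tG$ and $\nabla_k^2=4(M\partial_M^2+\mu\partial_M)$. To first order, $\rho$ multiplies $G(r,k)$ by $e^{-\rho r/2}$, so it shifts $M$ by $\rho/2$ in $\tG$ and by $2\rho$ in $B$. We remove the derivative of $B$ by integrating by parts with the measure $M^{\mu-1}dM$. With all derivatives of $E$ taken at $c=2$, this gives
\begin{gather}
\av{1/b}_q=\tfrac14\cN E',\qquad \cY_\perp=\tfrac16\cN E'',\qquad
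\cY_\rho=\frac\cN\mu\bigl[3E'''+\tfrac72\mu E''-\ep\mu E'\bigr],\nonumber\\
\cY_\parallel=-\frac{\cN}{2\mu(\mu+1)}\bigl[4E''''+4(\mu+1)E'''+\mu(\mu+1)E''\bigr].
\end{gather}
The leading terms are $J=L$, $a_\perp=\frac29$, $a_\parallel=-\frac2{27}$ and $a_\rho=-\frac23$, in agreement with Ref.~\cite{SD}. The next terms are
\begin{align}
\hat Y&=\tfrac12L^2-1-\zeta_2+\tfrac54\Lambda+\ell, & \hat c_\perp&=1+\ell-L-\tfrac34\Lambda,\nonumber\\
\hat c_\parallel&=73\ell-L-\tfrac{27}4\Lambda-23, & \hat c_\rho&=10\ell-L-\tfrac32\Lambda-4 .
\end{align}

For the sunset we close the contour in the right half plane, where
\[
\frac2\pi\int_0^\infty\frac{p\,{\rm Im}f(ip)}{(1+p^2)^3}\,dp=\frac{f'(1)-f''(1)}8 .
\]
Taking $f(\xi)=(\frac13+\xi)^{3-2\ep}$ from Eq.~(\ref{BS}), we obtain on the line $D=3$
\begin{equation}\label{sline}
\av s_q=\frac{4^\ep(4/3)^{2-3\ep}\,\Gamma(\mu)^2\,\Gamma(1+2\ep)(1-3\ep)}{12(1-\ep)(1-2\ep)}=\frac4{27}\bigl[1+(2\ell-L)\ep+\dots\bigr].
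\end{equation}

In position space the basic average is $\av{e^{-uy}}_x=(1+u/2)^{-\mu}$. The transform of $\tG^2$ with respect to $p$ is $(8\pi)^{-1}\int_r^\infty e^{-M\alpha}d\alpha$, which leads to
\begin{equation}
\vartheta=2^{-\ep}\Bigl[1+\ep\int_0^1du\,u^{-1-\ep}(1-e^{-uy})\Bigr],\qquad \av\vartheta_x=(\tfrac34)^\ep .
\end{equation}
The variance of $\vartheta$ is $\ep^2\bigl[2\int_2^3\ln(1+1/\alpha)\,d\alpha/\alpha-\ell^2\bigr]=2\ep^2(\Li_++\Li_-)$ at leading order, by Landen's identity. Hence
\begin{equation}
\hat X=\tfrac12L^2+2\Li_++2\Li_- .
\end{equation}

The angular integral in the convolution $H=G*G^2$ gives
\[
H(1,k)=\frac A{8\pi}\int_0^\infty \frac{dr}{r^{1+\mu}}\int_{|1-r|+r/2}^{1+3r/2}d\alpha\,e^{-M\alpha}.
\]
At fixed $\alpha>\frac12$ the variable $r$ runs from $2|1-\alpha|/n$ to $2(1+\alpha)/3$, where $n=1$ for $\alpha<1$ and $n=3$ for $\alpha>1$. We integrate over $r$, transform to $z$, and put $w=(\alpha-1)/(\alpha+1)$. The result is
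\begin{equation}
\av{h\,e^{-uy}}_x=\frac{\ep}{4^\mu\mu}\int_{-1/3}^1\frac{dw}{(1-w)^{2\ep}}\Bigl[\Bigl(\frac n{|w|}\Bigr)^\mu-3^\mu\Bigr]\Bigl[1+\frac{u(1+w)}2\Bigr]^{-\mu}.
\end{equation}
Up to $O(\ep^3)$ it follows that
\begin{align}
\av h_x&=1+L\ep+\bigl(\tfrac12L^2+\tfrac12\Li_-+\tfrac32\zeta_2+2L-2\bigr)\ep^2,\nonumber\\
\av{h\vartheta}_x-\av h_x\av\vartheta_x&=\frac{\ep^2}4\int_{-1/3}^1dw\Bigl(\frac n{|w|}-3\Bigr)\ln\Bigl(1+\frac w3\Bigr)\label{hh}\\
&=\bigl(1-L-2\ell-\tfrac12\Li_+-\tfrac54\Li_-\bigr)\ep^2 .\nonumber
\end{align}
These formulas determine $\hat W$. Note that three different integrals have now given the same $J=L$.

It remains to pass to fixed $m$. Put $\delta=(m-2)/4$, so that the line $D=3$ is $\delta=-\ep/2$, and let a dot denote $d/d\delta$ at $\delta=0$. For any quantity $Q_0(m)+\ep Q_1(m)+\dots$ one has $Q_1(2)=\hat Q_1+\frac12\dot Q_0$. Thus
\begin{equation}\label{conv}
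X=\hat X+\tfrac12\dot J,\qquad Y=\hat Y-\tfrac12\dot J,\qquad W=\hat W,\qquad c_i=\hat c_i+\frac{\dot a_i}{2a_i},
\end{equation}
and $\frac12\ep\,\dot{\bar a}$ must be added to Eq.~(\ref{sline}).

Only the two-loop integrals are needed for these derivatives. At $\ep=0$, the power series in Eq.~(12) of Ref.~\cite{SD} is equivalent to $G=2Ar^{-2}\,\mathbb E[e^{-uy/r}]$, where
\[
\mathbb E f=\delta\int_0^12u(1-u^2)^{\delta-1}f(u)\,du=f(1)+\delta\int_0^1\frac{2u\,[f(u)-f(1)]}{1-u^2}\,du+O(\delta^2)
\]
is continued analytically in $\delta$. The other two scaling functions of that paper, its Eqs.~(24) and (28), are proportional to $\mathbb E[e^{-uy}/u]$ and $\mathbb E\int_0^u(1-e^{-u'y})du'/u'$. The integrals in Eq.~(\ref{ident}) then become Gaussian in $z$. Take independent copies $u_1,u_2,u_3$, and put $\tau_j=u_1+\dots+u_j$, $\mu=1+2\delta$ and $n_2=\mathbb E\,\tau_2^{-\mu}$. We find
\begin{gather}
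a_\perp=\frac{\mathbb E\,\tau_3^{-\mu}}{(4-\mu)n_2},\qquad a_\parallel=-\frac{\mathbb E\,\tau_3^{-\mu-2}}{n_2},\qquad a_\rho=-\frac{3\,\mathbb E[u_3^{-1}\tau_3^{-\mu-1}]}{n_2},\nonumber\\
J=1+\frac{\psi(1)-\psi(\frac32-\delta)}2-\frac1{n_2}\mathbb E\Bigl[\tau_2^{-\mu}\int_0^{u_3/\tau_2}\frac{d\alpha}\alpha\bigl(1-(1+\alpha)^{-\mu}\bigr)\Bigr],
\end{gather}
where $\psi$ is the digamma function. At first order in $\delta$ only one $u_j$ at a time differs from $1$. For the $a_i$ the integrands are rational, with $\dot n_2/n_2=2\ln2-2$, and the results are
\begin{equation}
\frac{\dot a_\perp}{a_\perp}=\frac83-10L,\qquad \frac{\dot a_\parallel}{a_\parallel}=\frac{49}2-82L,\qquad \frac{\dot a_\rho}{a_\rho}=5-10L .
\end{equation}
They imply $\dot{\bar a}=-\frac4{27}(\frac{17}{16}+L)$. For $J$ we have
\begin{align}
\dot J&=\tfrac12\psi'(\tfrac32)-2\Li_+-\int_0^1\frac{2u\,du}{1-u^2}\Bigl[\ln\frac{2+u}3+\frac4{1+u}\ln\frac{2(2+u)}{3(1+u)}\Bigr]\nonumber\\
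&=2\Li_++\tfrac12\ln^23+8L-4=\zeta_2+\Li_-+8L-4,
\end{align}
where the last step uses the known relation $\Li_-=2\Li_++\frac12\ln^23-\zeta_2$.

We insert these derivatives in Eq.~(\ref{conv}) and recall that $\av{s_0}_q=\frac4{27}(1-\ep/2)$ at fixed $m=2$. The constants of the biaxial Lifshitz point are then
\begin{equation}\label{table}
\begin{aligned}
X&=\tfrac12L^2+2\Li_++\tfrac52\Li_-+\tfrac12\zeta_2+4L-2&&=-0.02558,\\
Y&=\tfrac12L^2+\tfrac54\Li_+-\tfrac12\Li_--\tfrac78\zeta_2+\ell-4L+1&&=-0.53092,\\
W&=3L^2+\Li_++3\Li_-+\tfrac32\zeta_2+4L+4\ell-4&&=\phantom{-}0.92739,\\
S&=\tfrac4{27}\bigl(2\ell-\tfrac32L+\tfrac{31}{32}\bigr)&&=\phantom{-}0.19973,\\
c_\perp&=\tfrac73+\ell-6L-\tfrac34\Lambda&&=\phantom{-}0.12120,\\
c_\parallel&=-\tfrac{43}4+73\ell-42L-\tfrac{27}4\Lambda&&=-1.25729,\\
c_\rho&=-\tfrac32+10\ell-6L-\tfrac32\Lambda&&=-0.95446 .
\end{aligned}
\end{equation}

We have no closed form for the tetrahedron, but at $m=2$ it can be bounded. Let $l_{ij}$ be the distances between its vertices in the three-dimensional $r$ space, and let $P_i$ be the perimeter of the face opposite to vertex $i$. Assign a two-dimensional loop momentum to each face. The $k$ integrals are then Gaussian, with the matrix $\mathcal M_{ii}=P_i$, $\mathcal M_{ij}=-l_{kn}$, where $\{i,j,k,n\}=\{1,2,3,4\}$. All principal $3\times3$ minors of $\mathcal M$ have the same value $U$, and
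\begin{equation}\label{T2}
T=\frac8{(4\pi)^3}\int\frac{d^3r_1d^3r_2d^3r_3\,\delta(r_1-1)}{U\prod_{i<j}l_{ij}} .
\end{equation}

With $P={\rm diag}(P_i)$, the matrix $P^{-1/2}\mathcal MP^{-1/2}$ has eigenvalues $0,\lambda_1,\lambda_2,\lambda_3$. They obey
\[
\lambda_1+\lambda_2+\lambda_3=4,\qquad \Pi\equiv\lambda_1\lambda_2\lambda_3=\frac{U\sum_i P_i}{\prod_i P_i}.
\]
The inequality of the means gives $\Pi\le64/27$.

For a lower bound, consider $P-\mathcal M$, which has zero diagonal and positive entries elsewhere. A principal $3\times3$ block has zero trace and positive determinant. By interlacing, $P-\mathcal M$ has at least two negative eigenvalues and one positive one. Its determinant is $\sum_i\pi_i^2-2\sum_{i<j}\pi_i\pi_j$, where $\pi_1,\pi_2,\pi_3$ are the products of opposite edges. Ptolemy's inequality $\pi_i\le\pi_j+\pi_k$ shows that this is not positive. There is thus only one positive eigenvalue, which means $\lambda_i\ge1$. Consequently $\Pi\ge1+\sum_i(\lambda_i-1)=2$.

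We write $1/U=\Pi^{-1}\sum_i\prod_{j\ne i}P_j^{-1}$ and use the symmetry among the four faces. This gives $\frac{27}2I\le T\le16I$, with
\[
I=\int\delta(r_1-1)\prod_{i=1}^3\frac{d^3r_i}{4\pi r_i}\prod_{i<j\le3}\frac1{l_{ij}(r_i+r_j+l_{ij})}.
\]
For $u=r_</r_>$, the kernel $r_1r_2/[l_{12}(r_1+r_2+l_{12})]$ has Legendre coefficients $(j+\frac12)k_j(u)$, where $k_j(u)=\int_0^u\alpha^jd\alpha/(1+\alpha)$. Indeed, at $r_>=1$ both the kernel and its series vanish at $u=0$ and have $u$ derivative $(1-u)/2l_{12}^3$. Ordering the three radii, we obtain $I=\sum_{j\ge0}I^{(j)}$ with
\begin{align*}
I^{(j)}&=\tfrac34(2j+1)\int_0^1\!\!\int_0^1\frac{du\,du'}{uu'}\,k_j(u)k_j(u')k_j(uu')\\
&=\tfrac34(2j+1)\sum_{n>j}\frac{(-1)^{n-j-1}}n\Bigl[\int_0^1u^{n-1}k_j(u)\,du\Bigr]^2 .
\end{align*}
The terms of this series are elementary, alternate in sign and decrease. Stopping at $n=7$ and at $n=8$ gives $0.0941<I^{(0)}<0.0948$ and $0.0054<I^{(1)}<0.0058$. Since $k_j\le u^{j+1/2}/(2j+1)$, we also have $0<I^{(j)}\le\frac34(2j+1)^{-4}$, so the terms with $j\ge2$ add less than $0.0018$. Thus $0.0995<I<0.1024$ and
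\begin{equation}\label{Tbound}
1.34<T<1.64\qquad(m=2).
\end{equation}

\medskip
We return to general $m$. The simple poles in Eqs.~(\ref{Z}), (\ref{Yi}) and (\ref{poles}), with the weights in the table, give the three-loop functions
\begin{align}
\beta&=-\ep g+(N+8)\bigl(g^2-\beta_2g^3+\beta_3g^4\bigr),\nonumber\\
\eta_t&=-(N+2)\,g\,\bigl(1-6Jg+\Delta g^2\bigr),\label{rg}\\
\eta_i&=2(N+2)\,a_i\,g^2\bigl[1+(N+8)c_i\,g\bigr],\qquad i=\perp,\parallel,\rho,\nonumber
\end{align}
where
\begin{align}
(N+8)\beta_2&=4(5N+22)J-4(N+2)\bar a,\nonumber\\
(N+8)\beta_3&=Q_1(4Y+2X)+Q_2(4Y+8W)\nonumber\\
&\quad+(N+2)(N+8)(4\bar a'-2S)+8(5N+22)T,\\
\Delta&=(N+8)(2Y+4W)+(N+2)(6X-2S).\nonumber
\end{align}
With $g_1=\ep/(N+8)$, the fixed point is
\begin{equation}
g^*=g_1+\beta_2g_1^2+(2\beta_2^2-\beta_3)g_1^3+O(\ep^4).
\end{equation}
Our main result follows. Up to $O(\ep^4)$, for all $N$ and $0<m<8$,
\begin{equation}\label{expo}
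\begin{aligned}
\eta_{L2}&=\frac{2(N+2)}{(N+8)^2}\,a_\perp\ep^2\Bigl[1+\Bigl(c_\perp+\frac{2\beta_2}{N+8}\Bigr)\ep\Bigr],\\
\eta_{L4}&=\frac{4(N+2)}{(N+8)^2}\,a_\parallel\ep^2\Bigl[1+\Bigl(c_\parallel+\frac{2\beta_2}{N+8}\Bigr)\ep\Bigr],\\
\nu_{L2}^{-1}&=2-\eta_{L2}-(N+2)g_1\bigl[1+(\beta_2-6J)g_1+(2\beta_2^2-\beta_3-12J\beta_2+\Delta)g_1^2\bigr],\\
\omega_{L2}&=\ep\bigl[1-\beta_2g_1+2(\beta_3-\beta_2^2)g_1^2\bigr].
\end{aligned}
\end{equation}
The value $\eta_\rho^*$ is the first line with $a_\rho,c_\rho$ in place of $a_\perp,c_\perp$. The exponents $\gamma_L$, $\theta$ and $\varphi$ then follow to the same order from Eq.~(\ref{scal}).

For $m=2$ the correlation exponents are completely explicit:
\begin{align}
\eta_{L2}&=\frac{4(N+2)}{9(N+8)^2}\ep^2\Bigl[1+\Bigl(\frac73+\ln\frac32-6\ln\frac43-\frac{\pi^2}{16}-\frac34\Li_2(\tfrac13)+\Omega\Bigr)\ep\Bigr],\\
\eta_{L4}&=-\frac{8(N+2)}{27(N+8)^2}\ep^2\Bigl[1+\Bigl(73\ln\frac32-42\ln\frac43-\frac{43}4-\frac{9\pi^2}{16}-\frac{27}4\Li_2(\tfrac13)+\Omega\Bigr)\ep\Bigr],
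\end{align}
with $\Omega=\bigl[8(5N+22)\ln\frac43-\frac{32}{27}(N+2)\bigr]/(N+8)^2$. For a scalar order parameter the biaxial series are
\begin{align}
\eta_{L2}&=0.01646\,\ep^2+0.01390\,\ep^3,\qquad \eta_{L4}=-0.01097\,\ep^2+0.00586\,\ep^3,\nonumber\\
\nu_{L2}&=\tfrac12+\tfrac1{12}\ep+0.03216\,\ep^2+\bigl(0.01673-\tfrac2{81}T\bigr)\ep^3,\nonumber\\
\gamma_L&=1+\tfrac16\ep+0.05608\,\ep^2+\bigl(0.02513-\tfrac4{81}T\bigr)\ep^3,\\
\varphi&=\tfrac12+\tfrac1{12}\ep+0.00472\,\ep^2+\bigl(0.01366-\tfrac2{81}T\bigr)\ep^3,\nonumber\\
\omega_{L2}&=\ep-0.36163\,\ep^2+\bigl(0.41521+\tfrac{16}{27}T\bigr)\ep^3 .\nonumber
\end{align}
By Eq.~(\ref{Tbound}), the $\ep^3$ coefficient of $\nu_{L2}$ lies between $-0.024$ and $-0.016$, and that of $\gamma_L$ lies between $-0.056$ and $-0.041$. The second-order terms agree with Table~2 of Ref.~\cite{SD}. They do not agree with Ref.~\cite{AL}, which has $\frac12$ in place of $\frac49$ in the leading term of $\eta_{L2}$.

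The two isotropic cases test the general formulas at three loops. For $m=0$, with the cutoff $p>1$, all the functions are constants. To the order required they are $\vartheta=1-\frac\ep2$, $b=h=(1-\frac\ep2)/(1-\ep)$ and $s=\frac14(1+\frac94\ep)$. This gives
\[
J=\tfrac12,\quad X=-Y=\tfrac14,\quad W=1,\quad S=\tfrac9{16},\quad a_\perp=-c_\perp=\tfrac14,
\]
and the ordinary tetrahedron has $T=\frac32\zeta(3)$. We find $8(N+8)\beta_3=33N^2+922N+2960+96(5N+22)\zeta(3)$, while the $g^3$ coefficient of $\eta_t-\eta_\perp$ is $-\frac34(N+2)(5N+37)$. These are the known $\phi^4$ results \cite{KS}.

Along the line $m=d=8-2\ep$ the bubble is again a pure power, and
\[
\av{1/b}_q=\frac{\Gamma(4-2\ep)}{\Gamma(4-\ep)\Gamma(2-\ep)^2\Gamma(1+\ep)},\qquad \cY_\parallel=\frac{3(d-6)(d-8)}{d(d+2)}\av{1/b}_q .
\]
Hence $J=-\frac16$ and $\cY_\parallel=-\frac3{20}\ep(1-\frac{23}{60}\ep+\dots)$. For $N=1$, Eq.~(\ref{expo}) becomes $\eta_{L4}=-(8-d)^2/180+47(8-d)^3/21600$. This is the known three-loop value for the isotropic Lifshitz point, as quoted in Eq.~(3) of Ref.~\cite{KoSk}.

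To conclude, we have renormalized the $m$-axial Lifshitz theory at three loops without approximating any integral, which extends the exponents of Refs.~\cite{DS,SD} by one order for all $N$ and $0<m<8$. In the biaxial case $\eta_{L2}$, $\eta_{L4}$ and $\theta$ are given in closed form. The other exponents are explicit up to the single integral (\ref{T2}), which we have bounded but not evaluated. For other anisotropic values of $m$, including the uniaxial case, the eight constants are given as convergent integrals and we have not computed their values. Evaluating them at $m=1$ is the natural next step, since a resummation of the series in $d=3$ could then be compared with simulations.

\end{document}
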